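\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title{A Revelation Principle for\\ Adversarial Information Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

The guarantee of an information structure is the designer's payoff in its worst belief-invariant Bayes correlated equilibrium. We show that, in every finite game, maximizing the guarantee is a linear program. It suffices to send each player a matrix of multipliers on his own obedience constraints. If every action is dominant in some state, the program can be replaced by finite linear programs of explicit size, at an arbitrarily small cost in the objective and in the equilibrium tolerance. The number of types that the designer needs is then bounded by an explicit function. The dual program gives a necessary and sufficient condition for an equilibrium of any finite game to be robust to incomplete information under this solution concept.

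\section{Introduction}

\subsection{Motivation and Results}

A designer chooses what the players of a game learn about an unknown state. If she can also choose the equilibrium, she may as well recommend actions, and her problem is a small linear program (Bergemann and Morris, 2016). If she must prepare for the worst equilibrium, recommendations no longer suffice. She has to eliminate unwanted behavior through higher-order beliefs, as in the email game of Rubinstein (1989), and she appears to face a search over all common priors on hierarchies of beliefs. Bergemann, Morris and Veiel (2024) develop a strategic topology on that space. Their application is that the search can be confined to finite information structures. An approximation result of this kind leaves open which finite structures to use, how large they must be, and what the designer can achieve with them. Morris, Oyama and Takahashi (2024) solve the design problem for supermodular games with two actions.

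We address these questions for arbitrary finite games. Our solution concept is that of Bergemann, Morris and Veiel, belief-invariant Bayes correlated equilibrium (BIBCE). The designer thus controls the players' hierarchies of beliefs, but she cannot prevent correlation that leaves those hierarchies unchanged.

Theorem \ref{thm:rp} is a revelation principle. A type of player $i$ can be taken to be a nonnegative $|A_i|\times|A_i|$ matrix, which records how much weight each of his deviations carries in ruling out bad equilibria. Over these types the designer's problem is a linear program with no duality gap. The same holds for approximate full implementation of an outcome. No assumption on payoffs is needed.

This program is infinite, since long infection arguments call for multipliers of many different orders of magnitude. Theorem \ref{thm:finite}, which takes most of the work, makes it finite. Let $V^{\eps}$ be the best guarantee against all $\eps$-equilibria. If every action is dominant in some state, then for small $\eps\ge0$ and $\delta>0$ we obtain from explicit finite linear programs a number $W$ with
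\[
V^{\eps+\delta}-\delta\le W\le V^{\eps}.
\]
We also obtain an information structure that guarantees $W$. Its number of types is bounded by an explicit function of $\delta$ and of the numbers of players and actions.

Theorem \ref{thm:robust} applies the duality to the question of Kajii and Morris (1997): which equilibria of a complete information game survive every small amount of incomplete information? With BIBCE as the solution concept in nearby games, as in Morris and Ui (2026), we give a necessary and sufficient condition for all finite games. One consequence is that a unique potential maximizer remains robust in a whole neighborhood of a potential game.

\subsection{Alternative Approaches and Related Literature}

Bergemann and Morris (2019) explain why action recommendations fail under adversarial selection. Whitmeyer (2026) shows that, among continuous evaluations of the set of equilibrium payoffs, only the optimistic one makes them sufficient in all environments. Mathevet, Perego and Taneva (2020) formulate the general problem over distributions of belief hierarchies. Gossner and Veiel (2026) give a countable direct representation for interim correlated rationalizability in all finite games, with types that record rounds of elimination. They describe distributions of rationalizable sets. Equilibrium also constrains the probabilities with which actions are played, and our types are built to exploit those constraints.

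Reading obedience multipliers as the transition rates of a Markov chain goes back to Hart and Schmeidler (1989), Nau and McCardle (1990) and Myerson (1997). The closest method to that of Theorem \ref{thm:rp} is in Brooks and Du (2024). They use multipliers to reduce a mechanism that is evaluated against all information structures, and an information structure that is evaluated against all mechanisms. In our problem the game is fixed, the adversary must respect the hierarchies that the designer has chosen, and the multipliers themselves become the types.

Sufficient conditions for robustness are due to Kajii and Morris (1997), Ui (2001) and Morris and Ui (2005). Pram (2019) introduced correlated play in the nearby games, and Morris and Ui (2026) give sufficient conditions for BIBCE in terms of generalized potentials. Oyama and Takahashi (2020) prove that a monotone potential is necessary in generic binary-action supermodular games.

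\section{Model}

The model has three parts: a base game with an objective for the designer, an information structure that she chooses, and a solution concept.

\subsection{Setting and Base Game}

The players are $I=\{1,\dots,n\}$. The state $\theta$ lies in a finite set $\Theta$ and has a full-support prior $\mu$. Player $i$ has an action set $A_i$ with at most $m$ elements and a payoff function $u_i\colon A\times\Theta\to[0,1]$, where $A=\prod_iA_i$. Payoffs are extended multilinearly to vectors in $\R^{A_1}\times\dots\times\R^{A_n}$. An \emph{objective} is a function $v\colon A\times\Theta\to[0,1]$.

\subsection{Information Structures}

An \emph{information structure} consists of measurable type spaces $T_i$ and a probability measure $P$ on $\Theta\times T$, $T=\prod_iT_i$, with marginal $\mu$ on $\Theta$. Redundant types are allowed. The structure is \emph{finite} if $P$ has finite support. In that case we discard types of probability zero.

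\subsection{Solution Concept}

\begin{defn}
A \emph{decision rule} is a measurable map $\sigma\colon\Theta\times T\to\Delta(A)$. It is \emph{belief-invariant} if, for each $i$, its marginal on $A_i$ is almost surely a function $\sigma_i(\cdot|t_i)$ of $t_i$ alone. The set of such rules is $\Sigma(P)$. For $\eps\ge0$, a rule $\sigma\in\Sigma(P)$ is an \emph{$\eps$-BIBCE} if for all $i$ and $a_i,b_i\in A_i$,
\begin{equation}\label{eq:obed}
\E\Big[\sum_{a_{-i}}\sigma(a|\theta,t)\big(u_i(b_i,a_{-i},\theta)-u_i(a,\theta)-\eps\big)\,\Big|\,t_i\Big]\le0\quad\text{a.s.}
\end{equation}
A BIBCE is a $0$-BIBCE.
\end{defn}

Condition \eqref{eq:obed} says that every recommended action is within $\eps$ of optimal, given the type and the recommendation.\footnote{Bergemann, Morris and Veiel (2024) weight the loss by the probability of the recommendation before comparing it with $\eps$. For $\eps>0$ our requirement is the stronger one. The exact equilibria are the same.} The \emph{guarantee} of $P$ and the designer's \emph{value} are
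\[
g^{\eps}(P,v)=\min\{\E_{P,\sigma}\,v:\sigma\text{ is an $\eps$-BIBCE}\},\qquad V^{\eps}=\sup_Pg^{\eps}(P,v).
\]
Lemma \ref{lem:lagrange} below shows that the minimum exists.

We use the minimax theorem in the following form (Fan, 1953). Let $X$ be a nonempty compact convex subset of a Hausdorff topological vector space and $Y$ a nonempty convex set. If $f\colon X\times Y\to\R$ is affine in each variable and continuous in the first, then $\min_X\sup_Yf=\sup_Y\min_Xf$.

\section{Main Results}

We first define the direct structures and prove the revelation principle. We then reduce the resulting program to finite ones.

\subsection{Rates and Direct Structures}

\begin{defn}
A \emph{rate matrix} of player $i$ is an element $q_i$ of $\Q_i=[0,\infty)^{A_i\times A_i}$. For $q\in\Q=\prod_i\Q_i$, let
\begin{align*}
G_i^{\eps}(a,\theta,q_i)&=\sum_{b_i}q_i(a_i,b_i)\big(u_i(b_i,a_{-i},\theta)-u_i(a,\theta)-\eps\big),\\
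H^{\eps}(a,\theta,q)&=v(a,\theta)+\sum_iG_i^{\eps}(a,\theta,q_i).
\end{align*}
A \emph{direct structure} is a finite information structure whose types are rate matrices. Its \emph{certified value} is
\[
L^{\eps}(P)=\min_{\sigma\in\Sigma(P)}\E_{P,\sigma}H^{\eps}(a,\theta,q).
\]
\end{defn}

The minimum runs over all belief-invariant rules, obedient or not. Under an $\eps$-BIBCE each $G_i^\eps$ has nonpositive expectation, so
\begin{equation}\label{eq:weak}
g^\eps(P,v)\ge L^\eps(P).
\end{equation}

Two elementary facts will recur. First, let $Q_i$ be the generator of the Markov chain on $A_i$ that jumps from $a_i$ to $b_i$ at rate $q_i(a_i,b_i)$. If $a_i$ has law $x_i$ and is independent of $a_{-i}$, then
\begin{equation}\label{eq:gen}
\E[G_i^0\,|\,a_{-i}]=u_i(x_iQ_i,a_{-i},\theta).
\end{equation}
This vanishes if $x_i$ is a stationary distribution of the chain.

Second, a belief-invariant rule on a finite structure extends to any larger sets of states and types. Give each new type an arbitrary mixed action, and let play be independent at all profiles outside the support.

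\subsection{The Revelation Principle}

For $x_i\in\Delta(A_i)$, let $\Pi(x_1,\dots,x_n)$ be the set of distributions on $A$ with these marginals. A \emph{response scheme} is a profile $x$ of arbitrary maps $x_i\colon\Q_i\to\Delta(A_i)$. We write $x(q)=(x_i(q_i))_i$.

\begin{thm}\label{thm:rp}
For every base game, objective and $\eps\ge0$,
\[
V^{\eps}=\sup_{P\text{ direct}}L^{\eps}(P)=\min_x\ \sum_\theta\mu(\theta)\,\sup_{q\in\Q}\ \min_{\gamma\in\Pi(x(q))}\E_\gamma H^{\eps}(a,\theta,q),
\]
where $x$ ranges over response schemes. The middle term is the value of the following linear program in finitely supported real functions $P\ge0$, $z$ and $y_1,\dots,y_n$:
\begin{equation}\label{eq:LP}
\begin{aligned}
\sup\ &\sum_{\theta,q}z(\theta,q)\quad\text{subject to}\\
&z(\theta,q)\le P(\theta,q)H^\eps(a,\theta,q)+\sum_iy_i(a_i,\theta,q)&&\text{for all }a,\theta,q,\\
&\sum_{\theta,q_{-i}}y_i(a_i,\theta,q)=0&&\text{for all }i,a_i,q_i,\\
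&\sum_qP(\theta,q)=\mu(\theta)&&\text{for all }\theta.
\end{aligned}
\end{equation}
\end{thm}

Each feasible point of \eqref{eq:LP} is an information structure together with a proof of a lower bound on its guarantee. Each response scheme gives an upper bound for all information structures at once.

\begin{lem}\label{lem:lagrange}
Every information structure has an $\eps$-BIBCE, the set of $\eps$-BIBCE outcomes in $\Delta(A\times\Theta)$ is compact and convex, and
\[
g^\eps(P,v)=\sup_{q(\cdot)}\ \min_{\sigma\in\Sigma(P)}\E_{P,\sigma}H^\eps(a,\theta,q(t)),
\]
where the supremum is over measurable maps $q_i\colon T_i\to\Q_i$ with finitely many values.
\end{lem}

\begin{proof}
The set $\Sigma(P)$ is convex, bounded and closed in $L^2(P;\R^A)$, hence weakly compact. The expectation of $H^\eps$ is affine in $\sigma$ and in $q(\cdot)$, and weakly continuous in $\sigma$. If $\sigma$ satisfies \eqref{eq:obed}, the supremum of this expectation over $q(\cdot)$ is $\E v$. Otherwise the supremum is $+\infty$: put a large rate on a violated constraint, on the set of types where it fails.

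For any $q(\cdot)$, let each type play a stationary distribution of its chain, independently of the others. Then $\E H^\eps\le1$ by \eqref{eq:gen}. The minimax theorem now gives both existence and the formula. Finally, the $\eps$-BIBCE form a closed convex subset of $\Sigma(P)$, and the outcome is linear and weakly continuous in $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rp}]
Fix $P$ and a map $q(\cdot)$ as in Lemma \ref{lem:lagrange}. The law $P'$ of $(\theta,q(t))$ is a direct structure. Every $\sigma'\in\Sigma(P')$ yields the rule $\sigma'(\cdot|\theta,q(t))$ in $\Sigma(P)$, with the same expectation of $H^\eps$. Therefore
\[
L^\eps(P')\ge\min_{\sigma\in\Sigma(P)}\E_{P,\sigma}H^\eps(a,\theta,q(t)).
\]
With Lemma \ref{lem:lagrange} and \eqref{eq:weak}, this proves the first equality.

Let $\Sigma^*$ be the set of all maps $\Theta\times\Q\to\Delta(A)$ whose marginal on each $A_i$ depends only on $q_i$. It is convex, and compact in the product topology. By the extension property, $L^\eps(P)=\min_{\sigma\in\Sigma^*}\E_{P,\sigma}H^\eps$. This expectation is continuous in $\sigma$ because $P$ has finite support. The minimax theorem gives
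\[
\sup_PL^\eps(P)=\min_{\sigma\in\Sigma^*}\sum_\theta\mu(\theta)\sup_q\E_{\sigma(\cdot|\theta,q)}H^\eps(a,\theta,q).
\]
The marginals of $\sigma$ form a response scheme. Given these, the best coupling can be chosen separately at each $(\theta,q)$. This proves the second equality.

For fixed $P$, and on any finite product set containing its support, $L^\eps(P)$ is a finite linear program. Its variables are $\sigma\ge0$ and free variables $\sigma_i(a_i|q_i)$. Its constraints are $\sum_a\sigma(a|\theta,q)=1$ and $\sum_{a_{-i}}\sigma(a|\theta,q)=\sigma_i(a_i|q_i)$. With multipliers $z$ and $-y_i$, its dual is \eqref{eq:LP} for that $P$.
\end{proof}

Following Bergemann, Morris and Veiel (2024), call a finite structure \emph{simple} if no two types of a player hold the same belief about $\theta$. We recover the sufficiency of simple structures for the worst-case objective, with no condition on payoffs.

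\begin{cor}\label{cor:simple}
If $|\Theta|\ge2$, then $V^\eps$ is approached by simple structures. For any $\Theta$, $V^{\eps+\delta}\to V^\eps$ as $\delta\downarrow0$.
\end{cor}

\begin{proof}
On a fixed finite product set of rate matrices, $L^\eps(P)$ is continuous in $(P,\eps)$. If $|\Theta|\ge2$, simple structures are dense among the priors on that set with marginal $\mu$. Both claims follow from Theorem \ref{thm:rp}, \eqref{eq:weak} and the monotonicity of $V^\eps$.
\end{proof}

The pooling argument applies without change to $D$ objectives $v^1,\dots,v^D$. Choose a map $q^d(\cdot)$ for each, and let a type be a $D$-tuple of rate matrices. Some structure has $g^\eps(P,v^d)>z_d$ for all $d$ if and only if some finite prior on such tuples has certified value above $z_d$ for all $d$. The latter condition consists of $D$ copies of \eqref{eq:LP} that share the variable $P$.

This covers approximate full implementation. Take the objectives to be the indicators of the points of $A\times\Theta$. An outcome $\nu$ can be implemented to arbitrary precision in \emph{all} $\eps$-BIBCE exactly when the guarantees can be brought arbitrarily close to the coordinates of $\nu$.

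\subsection{Reduction to Finite Programs}

We now use a quantitative form of the richness condition of Weinstein and Yildiz (2007).

\begin{defn}
Let $\eps\ge0$ and $\delta>0$. The base game is \emph{$(\eps,\delta)$-rich} if for each $i$ and $b_i\in A_i$ there is a state $\theta(i,b_i)$, of prior probability at least $\delta$, in which $b_i$ pays at least $\eps+\delta$ more than any other action of $i$, against every $a_{-i}$.
\end{defn}

If every action is strictly dominant in some state, the game is $(\eps,\delta)$-rich for all small $\eps$ and $\delta$. Let $\exp_k$ be the $k$-fold iterate of $s\mapsto2^s$.

\begin{thm}\label{thm:finite}
There is an absolute constant $c_0$ with the following property. Let the base game be $(\eps,\delta)$-rich, let $v^1,\dots,v^D$ be objectives, and put $s=2nmD/\delta$. One can write down at most $s^{c_0}$ systems of linear inequalities, each with at most $|\Theta|^2\,2^{s^{c_0}}$ variables and constraints, such that the union $\mathcal W\subseteq\R^D$ of the projections of their solution sets satisfies:
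\begin{enumerate}
\item[(i)] For every information structure $P$, the vector $\big(g^{\eps+\delta}(P,v^d)-\delta\big)_{d\le D}$ lies in $\mathcal W$.
\item[(ii)] For every $z\in\mathcal W$, there is a structure $P$ with at most $\exp_{mD+c_0}(s)$ types per player such that $g^\eps(P,v^d)\ge z_d$ for all $d$.
\end{enumerate}
In particular, for one objective, $W(\eps,\delta)=\max\mathcal W$ satisfies $V^{\eps+\delta}-\delta\le W(\eps,\delta)\le V^\eps$.
\end{thm}

All constructions in the proof are effective when the data are rational. We outline the argument before giving it.

The obstacle is that rates are unbounded. A large rate on an action matters even when that action is very rare, so rates cannot simply be truncated. We therefore track \emph{flows}, which are probabilities multiplied by rates, and we temporarily forbid the adversary to use large flows (Proposition \ref{prop:floor}). Under this cap, if one rate is much larger than another, it does not matter how much larger. A profile of rates can then be summarized by one of finitely many \emph{patterns}, which records clusters of comparable rates and the order of the clusters (Proposition \ref{prop:compress}).

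A distribution over patterns is not yet an information structure. A player must see his own rates without learning how they rank among those of the others. We place the clusters at random positions that conceal these ranks (Proposition \ref{prop:realize}). Finally we remove the cap. Its shadow price is large for only a few types, and we use richness to give those types a dominant action (Proposition \ref{prop:seed}).

Two ingredients are inherited. Seeding a few types with dominant actions is familiar from Rubinstein (1989) and Morris, Oyama and Takahashi (2024). Random sequences that conceal ranks are due to Jakobsen (2015), and Jakobsen, S{\o}rensen and Conitzer (2016) used them to time extensive-form games. The new steps are the cap on flows and the rescaling of belief-invariant rules that it permits.

\paragraph{Constants.} Richness with $m\ge2$ forces $\eps+\delta\le1$, which we assume. (If no player has two actions, the tolerance is irrelevant and we may take $\eps=0$.) Put
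\[
B=D(n+4/\delta),\qquad K=1+\lceil144D(1+B)/\delta^4\rceil,\qquad J=\lceil36nKB/\delta\rceil.
\]
Let $r$ be the least integer for which $\eta=2^{-r}$ satisfies $\eta\le\delta/(1400\,n^2mK4^J)$. Then $r\ge J$. Let $h=nmD$ and $R=hr2^r$.

There will be one linear system for each $c\in\{1,2,4,\dots,2^{J-1}\}$. Given $c$, put $C=Kc$ and $\alpha=5nC\eta$. Then
\begin{equation}\label{eq:small}
35\,nm\alpha c\le\delta/8.
\end{equation}

\paragraph{Labels.} A \emph{label} of player $i$ consists, for each $d\le D$, of \emph{exponents} $e_i^d(a_i)\in\{0,1,2,\dots\}$ and a nonnegative matrix $k_i^d$ on $A_i\times A_i$. Each row of $k_i^d$ sums to at most $1$, and row $a_i$ sums to at least $1/3$ if $e_i^d(a_i)>0$. The label determines \emph{weights} and rates
\[
w_i^d(a_i)=2^{e_i^d(a_i)},\qquad q_i^d(a_i,b_i)=w_i^d(a_i)\,k_i^d(a_i,b_i).
\]
Write $H^d$ for $H^{\eps+\delta}$ computed with $v^d$ and $q^d$. We omit $d$ from weights and rates when it is fixed. Note that $|G_i^{\eps+\delta}|\le2w_i(a_i)$.

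The \emph{floor} of a label is $\min_{a_i}\max_dw_i^d(a_i)$. Its \emph{anchor} is the first action, in a fixed order, that attains the minimum.

For a nonnegative measure $\gamma$ on $A$, write $|\gamma|$ for its mass and $\gamma_i$ for its marginal on $A_i$. The \emph{flow} at $a_i$ is $w_i(a_i)\gamma_i(a_i)$. The \emph{load} of player $i$ is the sum of his flows.

A \emph{labelled structure} is a finite structure with a label for each type. It is \emph{$c$-regular} if all floors are at most $c$ and the expected sum of the players' floors is at most $B$. For $C'\ge c$, let $L^d_{C'}(P)$ be the minimum of $\E H^d$ over belief-invariant rules under which every type has load at most $C'$. Playing the anchors is one such rule.

\paragraph{Patterns.} A \emph{pattern} $\omega$ specifies a state $\theta$, a shift $U\in\{0,\dots,R-1\}$ and matrices $k_i^d$ whose entries are multiples of $\eta$. For each triple $(i,d,a_i)$ it also specifies a \emph{block} $\beta\in\{0,\dots,h\}$ and an \emph{offset} $o\in\{0,\dots,R-1\}$, with $o\ge U$ if $\beta=0$.

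Given integers $0=X_0<X_1<\dots<X_h$, the \emph{$X$-realization} of $\omega$ assigns to each triple the exponent
\[
2RX_\beta+o-U.
\]
The \emph{canonical} realization has $X_\beta=\beta$. Let $\Omega$ be the finite set of patterns whose realizations are labels with floors at most $c$. Exponents in positive blocks exceed $R$, so this condition, the floors and the anchors do not depend on $X$. A distribution $p$ on $\Omega$ is \emph{admissible} if its marginal on $\Theta$ is $\mu$ and the expected sum of floors is at most $B$.

Player $i$'s \emph{view} of $\omega$ consists of $U$, his own matrices and offsets, and his own blocks after renumbering. In the renumbering, block $0$ stays $0$, and each positive block is replaced by its rank among the positive blocks that he occupies.

Fix $d$ and use canonical realizations. A \emph{relaxed rule} is a family $(\gamma^\omega)_{\omega\in\Omega}$ of nonnegative measures on $A$ such that:
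\begin{enumerate}
\item[(a)] every mass is within $\alpha$ of $1$, and every load is at most $C+\alpha$;
\item[(b)] if player $i$ has the same view of $\omega$ and $\omega'$, then his flows at each $a_i$ under $\gamma^\omega$ and $\gamma^{\omega'}$ differ by at most $\alpha$.
\end{enumerate}
Relaxed rules form a polytope, which contains anchor play. Define
\[
M^d(p)=\min_{\gamma\text{ relaxed}}\ \sum_\omega p(\omega)\sum_a\gamma^\omega(a)H^d(a,\omega).
\]

\paragraph{Two lemmas.} Consider two arrays of exponents indexed by the triples $(i,d,a_i)$, and append an entry $0$ to each. Call them \emph{similar} if the difference of any two entries is either the same in both arrays, or has the same sign and absolute value at least $r$ in both. Any two realizations of a pattern are similar. The next two lemmas are proved in the Appendix.

\begin{lem}[Rescaling]\label{lem:rescale}
Fix $d$, and let $w$ and $w'$ be the weights of similar arrays. Let $\gamma'$ be a nonnegative measure on $A$ whose loads under $w'$ are at most $2C$. Then there is a nonnegative measure $\gamma$ such that the mass, flows and loads of $(\gamma,w)$ are each within $\alpha/2$ of those of $(\gamma',w')$. If the same state and matrices $k$ are used on both sides, the two integrals of $H^d$ differ by at most $2n\alpha$.
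\end{lem}

\begin{lem}[Concealing ranks]\label{lem:hide}
There is a random sequence of integers $1\le X_1<\dots<X_h\le Y$, with $Y\le\exp_{mD+O(1)}(s)$, such that any two subsequences $X_S$ and $X_{S'}$ with $|S|=|S'|\le mD$ have laws within $\eta$ in total variation.
\end{lem}

We first pass from information structures to patterns. Fix $P$ and write $g_d=g^{\eps+\delta}(P,v^d)$.

\begin{prop}\label{prop:floor}
For some $c$ there is a $c$-regular labelled structure $P_1$ with $L^d_{2C}(P_1)\ge g_d-\delta/2$ for all $d$. In its labels, every row with a positive exponent sums to more than $1/2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:lagrange} and pooling, there is a finite structure with rates $q_i^d(t_i)$ such that $\E H^d\ge g_d-\delta/4\ge-1$ for every $d$ and every belief-invariant rule. Let $w_i^d(a_i)$ be the least power $2^e$, $e\ge0$, that is at least the row sum $\sum_{b_i}q_i^d(a_i,b_i)$. This defines labels with the stated property, and each weight is at most one plus twice its row sum.

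Under an exact BIBCE of this structure,
\[
-1\le\E H^d\le1-(\eps+\delta)\sum_i\E\sum_{b_i}q_i^d(a_i,b_i).
\]
Hence $\sum_i\E\,w_i^d(a_i)\le n+4/\delta$. The floor $F_i$ of player $i$ is at most $\sum_dw_i^d(a_i)$ for every $a_i$, so $\sum_i\E F_i\le B$. Since $F_i$ is a power of two, $\sum_{j\ge0}2^j\mathbf 1\{F_i>2^j\}\le F_i$. Thus some $c=2^j$ with $j<J$ satisfies
\[
\sum_i\Pr(F_i>c)\le\frac{B}{Jc}.
\]
\emph{Erase} each type whose floor exceeds $c$: keep the type, but set all its exponents and matrices to zero. The result $P_1$ is $c$-regular.

Fix $d$ and a rule $\sigma$ on $P_1$ with loads at most $2C$. Define $\tilde\sigma$ as follows. Each erased type plays a stationary distribution of its original $q_i^d$, independently of everything else. The other players keep their joint distribution under $\sigma$. This rule is belief-invariant.

Compare $\tilde\sigma$ under the original labels with $\sigma$ under the new ones. They give the same value at profiles without erased types. At any other profile, the erased types' terms are nonpositive under $\tilde\sigma$ by \eqref{eq:gen}, and zero under $\sigma$. Every other player's term lies in $[-4C,4C]$ under both rules. Therefore
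\[
g_d-\frac\delta4\le\E_\sigma H^d+(1+8nC)\frac B{Jc}\le\E_\sigma H^d+\frac\delta4.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:compress}
For the same $c$, there is an admissible $p$ with $M^d(p)\ge g_d-5\delta/8$ for all $d$.
\end{prop}

\begin{proof}
\emph{The distribution $p$.} Draw $(\theta,t)$ from $P_1$. Given a shift $U$, put each exponent $e$ in cell $\lfloor(e+U)/R\rfloor$, with offset $(e+U)\bmod R$. Call $U$ \emph{good} if, among the exponents at $t$ and the number $0$, any two at distance less than $r$ share a cell. There are at most $h$ consecutive pairs of these numbers, so a uniform $U$ fails to be good with probability at most $hr/R=\eta$.

Draw $U$ uniformly from the good shifts. Let cell $0$ be block $0$, and number the occupied positive cells in increasing order. Round the matrices down to multiples of $\eta$. Rows with positive exponents still sum to at least $1/2-m\eta\ge1/3$.

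This defines a pattern whose canonical exponents are similar to the original ones. Similarity preserves exponents below $r$ and keeps the others at least $r$, so it preserves floors. Hence the pattern lies in $\Omega$, and its law $p$ is admissible. Note that player $i$'s view is a function of $(t_i,U)$.

\emph{An almost belief-invariant rule.} Fix $d$ and a relaxed rule $\gamma$ that attains $M^d(p)$. Rescale $\gamma^\omega$ to the original weights by Lemma \ref{lem:rescale}, and average over $U$. This gives a measure $\tau=\tau^{\theta,t}$ with mass within $2\alpha$ of $1$ and loads at most $C+2\alpha$. Undoing the rounding changes the integral of $H^d$ by at most $n\cdot2m\eta\cdot2C\le m\alpha$. Thus
\begin{equation}\label{eq:tau}
\E_{P_1}\sum_a\tau(a)H^d\le M^d(p)+3nm\alpha.
\end{equation}
Take two profiles in the support with the same $t_i$. Their shifts can be coupled to agree with probability at least $1-2\eta$, and then $i$'s views agree. So his flows under $\tau$ at the two profiles differ by at most $3\alpha$. Here (b) contributes $\alpha$, the two rescalings contribute $\alpha$, and failure of the coupling contributes at most $4C\eta\le\alpha$.

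\emph{Restoring belief invariance.} Let $y_i(a_i|t_i)$ be the maximum of $\tau_i(a_i)$ over the profiles in the support that contain $t_i$. At each such profile, $y_i\ge\tau_i$ and $\sum_{a_i}w_i(y_i-\tau_i)\le3m\alpha$. So $y_i$ has mass between $1-2\alpha$ and $Z=1+5m\alpha$. Add mass at the anchor to obtain $\bar y_i(\cdot|t_i)$ of mass exactly $Z$. At most $7m\alpha$ is added, at weight at most $c$. Hence
\[
\sum_{a_i}w_i(a_i)\big(\bar y_i(a_i|t_i)-\tau_i(a_i)\big)\le10m\alpha c.
\]
The nonnegative measures $\bar y_i-\tau_i$, $i\in I$, have the common mass $Z-|\tau|\le7m\alpha$. Let $\tau^+$ be any nonnegative measure on $A$ with these marginals, and put $\sigma=(\tau+\tau^+)/Z$.

The rule $\sigma$ has marginals $\bar y_i/Z$, so it is belief-invariant. Its loads are at most $C+12m\alpha c\le2C$. The integral of $|H^d|$ against $\tau^+$ is at most $7m\alpha+20nm\alpha c\le27nm\alpha c$. Proposition \ref{prop:floor} and \eqref{eq:tau} give
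\[
g_d-\delta/2-5m\alpha\le Z\,\E_\sigma H^d\le M^d(p)+30nm\alpha c.
\]
The claim follows from \eqref{eq:small}.
\end{proof}

We now pass from patterns back to information structures.

\begin{prop}\label{prop:realize}
For every $c$ and every admissible $p$, there is a $c$-regular labelled structure $P_2$, with at most $(3RY)^{mD}(1+2^r)^{m^2D}$ types per player, such that $L^d_C(P_2)\ge M^d(p)-\delta/8$ for all $d$.
\end{prop}

\begin{proof}
Draw $\omega$ from $p$ and, independently, $X$ from Lemma \ref{lem:hide}. Let each player's type be his label in the $X$-realization of $\omega$. This structure is $c$-regular and has at most the stated number of types.

Fix $d$ and a belief-invariant rule $\sigma$ with loads at most $C$. Extend it to all profiles of labels with floors at most $c$, letting unused labels play their anchors. For each $\omega\in\Omega$ and each $X$, rescale the play at the $X$-realization to the canonical weights. Let $\gamma^\omega$ be the average over $X$. Lemma \ref{lem:rescale} gives (a).

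Suppose $i$ has the same view of $\omega$ and $\omega'$. Let $S$ and $S'$ be his sets of positive blocks. They have the same size, at most $mD$, and his label is the same function of $X_S$ at $\omega$ as of $X_{S'}$ at $\omega'$. His flow at $a_i$ under $\sigma$ is a function of his label with values in $[0,C]$. Its two averages therefore differ by at most $C\eta$. The proof of Lemma \ref{lem:rescale} shows that each rescaling changes a flow by at most $2nC\eta$. Since $C\eta+4nC\eta\le\alpha$, condition (b) holds.

Thus $\gamma$ is a relaxed rule, and $M^d(p)\le\E_\sigma H^d+2n\alpha\le\E_\sigma H^d+\delta/8$.
\end{proof}

\begin{prop}\label{prop:seed}
For every $c$-regular labelled structure $P_2$, there is a structure $P_3$, with at most one more type per player, such that $g^\eps(P_3,v^d)\ge L^d_C(P_2)-\delta/4$ for all $d$.
\end{prop}

\begin{proof}
We may disregard objectives with $L_C^d(P_2)<0$. For each of the others, linear programming duality gives multipliers $\xi_i^d(t_i)\ge0$ on the load constraints such that
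\begin{equation}\label{eq:xi}
\E_{P_2,\sigma}\Big[H^d+\sum_i\xi_i^d(t_i)\big(w_i^d(a_i)-C\big)\Big]\ge L_C^d(P_2)\qquad\text{for all }\sigma\in\Sigma(P_2).
\end{equation}
Applied to anchor play, this gives $(K-1)c\sum_i\E\,\xi_i^d\le1+2B$. Call $t_i$ a \emph{seed} if $\xi_i^d(t_i)>\delta/3$ for some $d$. By Markov's inequality,
\begin{equation}\label{eq:seeds}
\sum_iP_2(t_i\text{ is a seed})\le\frac{3D(1+2B)}{\delta(K-1)c}\le\frac{\delta^3}{24c}.
\end{equation}

Give each player a new type $\varnothing$. For each seed $t_i$, with anchor $b_i$, add to $P_2$ an atom of mass $3P_2(t_i)/\delta$. At this atom the state is $\theta(i,b_i)$, player $i$ has type $t_i$, and all others have type $\varnothing$. The added mass totals at most $\delta^2/8$, and it falls on states of probability at least $\delta$. So it is at most $\delta\mu(\theta)/8$ in each state $\theta$. Multiply the whole measure by $1-\delta/8$. Then restore the marginal $\mu$ by adding mass at profiles where all players have type $\varnothing$. Call the result $P_3$.

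Let $\sigma$ be an $\eps$-BIBCE of $P_3$. We claim that every seed plays its anchor. Suppose a seed $t_i$ plays $a_i\ne b_i$ with probability $x>0$. By belief invariance, it does so at every profile. Up to a positive factor, the left side of \eqref{eq:obed} is then at least
\[
x\Big(-2P_2(t_i)+\frac{3P_2(t_i)}\delta\,\delta\Big)>0,
\]
which is a contradiction.

Restrict $\sigma$ to the support of $P_2$ and insert it in \eqref{eq:xi}. Apart from $v^d$, a seed contributes at most $2c$, conditional on its occurrence. For any other type, we have pointwise
\[
G_i^{\eps+\delta}+\xi_i^d(t_i)\big(w_i^d(a_i)-C\big)\le G_i^{\eps}.
\]
Indeed, if $w_i^d(a_i)=1$, the second term is nonpositive. Otherwise it is at most $\delta w_i^d(a_i)/3\le\delta\sum_{b_i}q_i^d(a_i,b_i)$. Such a type has the same beliefs in $P_2$ and $P_3$, so $\E_{P_2}[G_i^\eps|t_i]\le0$.

With \eqref{eq:seeds}, this gives $\E_{P_2,\sigma}v^d\ge L_C^d(P_2)-\delta/8$. Finally,
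\[
\E_{P_3,\sigma}v^d\ge(1-\delta/8)\,\E_{P_2,\sigma}v^d\ge\E_{P_2,\sigma}v^d-\delta/8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\mathcal W$ be the set of $z$ for which some $c$ and some admissible $p$ satisfy $M^d(p)\ge z_d+3\delta/8$ for all $d$. Proposition \ref{prop:compress} gives (i). Propositions \ref{prop:realize} and \ref{prop:seed} give (ii).

The number $M^d(p)$ is the minimum, over a polytope that does not depend on $p$, of a bilinear function. Replacing the minimum by its dual makes the conditions linear in $p$, $z$ and the dual variables. There are at most $|\Theta|R\,((h+1)R)^h(1+2^r)^{hm}$ patterns, and (b) involves pairs of patterns. Since $J$, $r$ and $h$ are polynomial in $s$, the size bounds follow.
\end{proof}

\section{Robustness to Incomplete Information}

\subsection{Characterization}

Fix a complete information game with payoffs $u_i\colon A\to[0,1]$. We write $G_i$ and $H$ for $G_i^0$ and $H^0$.

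An \emph{elaboration} is a game with the same players and actions, countably many states and types, a common prior, and bounded state-dependent payoffs. A type is \emph{normal} if it is certain that its own payoff function is $u_i$. In a \emph{$\rho$-elaboration}, all players are normal with probability at least $1-\rho$.

\begin{defn}
A nonempty closed convex set $\mathcal E\subseteq\Delta(A)$ is \emph{robust} if for every $\delta>0$ there is $\rho>0$ such that each $\rho$-elaboration has a BIBCE whose action distribution is within $\delta$ of $\mathcal E$ in total variation. A distribution or an action profile is robust if the corresponding singleton is.
\end{defn}

\begin{thm}\label{thm:robust}
The set $\mathcal E$ is robust if and only if, for every $v\colon A\to[0,1]$ and $\delta>0$, there are a response scheme $x$ and a constant $\Gamma\ge0$ such that:
\begin{enumerate}
\item[(R1)] For every $q\in\Q$, some $\gamma\in\Pi(x(q))$ satisfies $\E_\gamma[v+\sum_iG_i]\le\max_{\nu\in\mathcal E}\E_\nu v+\delta$.
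\item[(R2)] Let $S$ be a nonempty proper subset of $I$. For all $(q_i)_{i\in S}$ and all mixed actions $(y_j)_{j\notin S}$, some coupling $\gamma_S$ of $(x_i(q_i))_{i\in S}$ satisfies $\E\sum_{i\in S}G_i\le\Gamma$ under $\gamma_S\otimes\bigotimes_{j\notin S}y_j$.
\end{enumerate}
\end{thm}

Both conditions involve only the complete information game. By \eqref{eq:gen}, (R2) holds with the independent coupling whenever the vectors $x_i(q_i)Q_i$ are bounded.

\begin{proof}
Write $\bar v=\max_{\nu\in\mathcal E}\E_\nu v$. The proof of Lemma \ref{lem:lagrange} uses only that payoffs are bounded, so it applies to elaborations and their action distributions.

\emph{Sufficiency.} Fix $v$, $\delta$, a $\rho$-elaboration and rates $q_i(t_i)$. Let normal types play $x_i(q_i(t_i))$. Let all other types play stationary distributions of their chains, independently. Couple the normal types by (R1) if all players are normal, and by (R2) otherwise. This rule is belief-invariant. The abnormal types contribute zero to $\E H$, whatever their payoffs. Hence $\E H\le\bar v+\delta+\rho(1+\Gamma)$. By Lemma \ref{lem:lagrange}, some BIBCE has $\E v\le\bar v+\delta+\rho(1+\Gamma)$.

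Apply this to a finite $\delta$-net of $[0,1]^A$ in the supremum norm. For small $\rho$, the set $\mathcal O$ of BIBCE action distributions of any $\rho$-elaboration then satisfies
\[
\max_{v\in[0,1]^A}\ \min_{\nu'\in\mathcal O,\ \nu\in\mathcal E}(\E_{\nu'}v-\E_\nu v)\le4\delta.
\]
By the minimax theorem, the left side is the distance between $\mathcal O$ and $\mathcal E$.

\emph{Necessity.} Fix $v$ and $\delta$, and take $\rho<1$ from the definition of robustness. Let a type of player $i$ be either a rate matrix or a mixed action $y_i$. To the type $y_i$ attach the rates $q_i(a_i,b_i)=y_i(b_i)$. Let a state consist of a type profile and payoff functions $\tilde u_i\colon A\to\R$. We require $\tilde u_i=u_i$ if $i$'s type is a rate matrix, and allow any $\tilde u_i$ otherwise.

Consider the finitely supported priors under which all types are rate matrices with probability at least $1-\rho$. They form a convex set. Each is a $\rho$-elaboration, so each has a BIBCE with $\E H\le\E v\le\bar v+\delta$. As in Theorem \ref{thm:rp}, the minimax theorem yields a single belief-invariant rule $\sigma$, defined at all states, with $\E H\le\bar v+\delta$ under all these priors. Let $x$ be its marginals at rate matrices. Point masses give (R1).

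Put mass $1-\rho$ on the profile $q=0$, where $H=v\ge0$, and mass $\rho$ on any other state. It follows that $\E_\sigma\sum_iG_i\le\Gamma:=(1+\delta)/\rho$ at every state. Now fix the types $(q_i)_{i\in S}$ and $(y_j)_{j\notin S}$. For every choice of $(\tilde u_j)_{j\notin S}$, some $\gamma\in\Delta(A)$ with marginals $x_i(q_i)$, $i\in S$, satisfies
\[
\E_\gamma\Big[\sum_{i\in S}G_i+\sum_{j\notin S}\big(\tilde u_j(y_j,a_{-j})-\tilde u_j(a)\big)\Big]\le\Gamma.
\]
By the minimax theorem, one $\gamma$ works for all these choices. The $j$-th term is linear in the unrestricted function $\tilde u_j$, so its expectation must vanish identically. This says that $a_j$ has law $y_j$ and is independent of $a_{-j}$, for every $j\notin S$. So (R2) holds.
\end{proof}

\subsection{Applications}

One family of response schemes gives several explicit results. Fix a profile $a^*$ and weights $\lambda_i>0$. Start each player's chain at $a_i^*$, run the chains independently, and stop all of them at one exponentially distributed time.\footnote{Brooks and Du (2024) also run the chain of multipliers from a distinguished action.} With $\mathbf 1_i$ denoting the point mass on $a_i^*$, let
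\[
x_i^s=\mathbf 1_i\,e^{sQ_i/\lambda_i},\qquad x_i(q_i)=\int_0^\infty e^{-s}x_i^s\,ds,\qquad\gamma=\int_0^\infty e^{-s}\bigotimes_ix_i^s\,ds.
\]
Then $\gamma\in\Pi(x(q))$. Equation \eqref{eq:gen} and integration by parts give
\begin{equation}\label{eq:clock}
\E_\gamma\sum_iG_i=\int_0^\infty e^{-s}\sum_i\lambda_iu_i(\dot x_i^s,x_{-i}^s)\,ds,\qquad x_i(q_i)Q_i=\lambda_i\big(x_i(q_i)-\mathbf 1_i\big).
\end{equation}
The second identity implies (R2).

Our first application shows that robustness of a unique potential maximizer does not depend on the potential being exact.

\begin{prop}\label{prop:near}
There is $\zeta>0$, depending only on $n$ and $m$, with the following property. Suppose that $\Phi\colon A\to\R$ and $\Delta>0$ satisfy $\Phi(a^*)\ge\Phi(a)+\Delta$ for all $a\ne a^*$. Suppose also that, for some weights $\lambda_i>0$ and all $i,a,b_i$,
\[
\Big|\lambda_i\big(u_i(b_i,a_{-i})-u_i(a)\big)-\big(\Phi(b_i,a_{-i})-\Phi(a)\big)\Big|\le\zeta\Delta.
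\]
Then $a^*$ is robust.
\end{prop}

The proof uses a bound on the length of the path of distributions of a Markov chain, which is established in the Appendix.

\begin{lem}\label{lem:length}
There is a constant $\kappa_m$ such that $\int_0^\infty\|zQe^{sQ}\|_1\,ds\le\kappa_m\|z\|_1$ for every generator $Q$ on at most $m$ states and every row vector $z$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:near}]
Let $\zeta=1/(4n(1+\kappa_m))$. Scale $\Phi$ and $\lambda$ together so that $\Delta=2$. The coordinates of $\dot x_i^s$ sum to zero, so
\[
\sum_i\lambda_iu_i(\dot x_i^s,x^s_{-i})\le\frac d{ds}\Phi(x^s)+2\zeta\sum_i\|\dot x_i^s\|_1.
\]
Against $e^{-s}ds$, the first term on the right integrates to $\E_\gamma\Phi-\Phi(a^*)\le-2\gamma(a\ne a^*)$.

For the second term, put $Q=Q_i/\lambda_i$ and $z=\mathbf 1_i-x_i(q_i)$. By \eqref{eq:clock}, $\mathbf 1_iQ=zQ-z$. Thus $\dot x_i^s=zQe^{sQ}-ze^{sQ}$, and
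\[
\int_0^\infty e^{-s}\|\dot x_i^s\|_1\,ds\le(1+\kappa_m)\|z\|_1\le2(1+\kappa_m)\,\gamma(a\ne a^*).
\]
Altogether $\E_\gamma\sum_iG_i\le-\gamma(a\ne a^*)$. Hence $\E_\gamma H\le v(a^*)$ for every $v$, which gives (R1).
\end{proof}

Our second application concerns binary actions, $A_i=\{0,1\}$. Let $\pi$ be a possibly empty sequence of distinct players. Let $a^\pi$ be the profile in which exactly these players choose $1$. For $i$ in $\pi$, let $d_i(\pi,\theta)$ be his gain from switching to $1$ when exactly his predecessors choose $1$. For the other players, put $d_i(\pi,\theta)=0$.

\begin{prop}\label{prop:binary}
In every binary-action game, $V^0$ is at most the maximum of $\E_\nu v(a^\pi,\theta)$ over distributions $\nu$ of $(\pi,\theta)$ with marginal $\mu$ and $\E_\nu d_i\ge0$ for all $i$. Under complete information, $(0,\dots,0)$ is robust if some positive weights satisfy $\sum_i\lambda_id_i(\pi)<0$ for every nonempty $\pi$.
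\end{prop}

\begin{proof}
Take $a^*=(0,\dots,0)$. For a chain on two states, $s\mapsto x_i^s(1)$ is smooth and nondecreasing. It is therefore the distribution function of a switching time, which may be infinite. Draw these times independently, and let $\pi$ list in order the players who switch before the exponential time. By \eqref{eq:clock}, in each state,
\[
\E_\gamma H=\E\Big[v(a^\pi,\theta)+\sum_i\lambda_id_i(\pi,\theta)\Big]\le\max_\pi\Big[v(a^\pi,\theta)+\sum_i\lambda_id_i(\pi,\theta)\Big].
\]
Average over $\theta$ and take the infimum over $\lambda$. The result is the dual of the stated program, so Theorem \ref{thm:rp} gives the first claim. For the second, scale $\lambda$ so that the sums are at most $-1$. Then (R1) holds.
\end{proof}

The constraint $\E_\nu d_i\ge0$ is the sequential obedience condition of Morris, Oyama and Takahashi (2024). Their results show that the bound is tight in supermodular games with a monotone objective and a dominance state. Proposition \ref{prop:binary} shows that the bound, and the associated condition for robustness, need no supermodularity.

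\section{Alternative Formulations}

\subsection{Bayes Nash Equilibrium}

Every Bayes Nash equilibrium is a BIBCE, so our structures deliver their guarantees in every Bayes Nash equilibrium. By Liu (2015), the BIBCE outcomes of a finite structure are the Bayes Nash outcomes obtained by adding correlating devices that preserve belief hierarchies. Thus $V^0$ is also the Bayes Nash value of a designer who cannot exclude such devices. A designer who can exclude them may do better, and our upper bounds do not apply to her in general. Likewise, Theorem \ref{thm:robust} gives only a necessary condition for robustness in the original sense of Kajii and Morris (1997).

\subsection{Exact Equilibria and the Number of Types}

Theorems \ref{thm:rp} and \ref{thm:robust} are exact, whereas Theorem \ref{thm:finite} compares two tolerances. For $0<\delta\le\eps$ it gives the computable bounds
\[
W(\eps,\delta)\le V^\eps\le W(\eps-\delta,\delta)+\delta.
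\]
They differ by at most $V^{\eps-\delta}-V^{\eps+\delta}+2\delta$. Since $V^\eps$ is monotone, they close as $\delta\downarrow0$ at all but countably many $\eps$ in the range where richness holds. At $\eps=0$, Corollary \ref{cor:simple} shows that $W(0,\delta)\to V^0$, but we have no bound on the speed.

We also do not know whether the tower in Theorem \ref{thm:finite}(ii) is necessary. It enters only through Lemma \ref{lem:hide}, and Jakobsen (2015) shows that concealing ranks does require a tower. It does not affect the size of the linear programs.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:rescale}}

Put $w_0=w_0'=1$, corresponding to the appended exponent $0$. Let $\bar w(a)=\max_iw_i(a_i)$ and $\bar w'(a)=\max_iw_i'(a_i)$, and define
\[
\gamma(a)=\gamma'(a)\,\bar w'(a)/\bar w(a).
\]
By similarity, the same player attains both maxima. For each $i\in\{0,\dots,n\}$, the ratios $w_i(a_i)/\bar w(a)$ and $w_i'(a_i)/\bar w'(a)$ are either equal or both at most $\eta$. Hence
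\[
\sum_a\big|w_i(a_i)\gamma(a)-w_i'(a_i)\gamma'(a)\big|\le\eta\sum_a\bar w'(a)\gamma'(a)\le2nC\eta\le\alpha/2.
\]
This bounds the changes in mass, flows and loads. We have $|v|\le1$, and $G_i^{\eps+\delta}$ is the weight times a factor of absolute value at most $2$ that is the same on both sides. So the integrals of $H^d$ differ by at most $(1+2n)\alpha/2\le2n\alpha$.\qed

\subsection{Proof of Lemma \ref{lem:hide}}

We give a short proof by Ramsey's theorem. Let $\ell=mD$. There are at most $4^h$ pairs $(S,S')$ of subsets of $\{1,\dots,h\}$ with $|S|=|S'|\le\ell$. For each pair, fix a test function $\phi_{S,S'}$ from increasing $|S|$-tuples in $\{1,\dots,Y\}$ to $[0,1]$.

Color each $\ell$-subset of $\{1,\dots,Y\}$ by the values of all tests at its initial segments of the appropriate lengths, rounded down to multiples of $\eta/4^h$. This uses at most $(1+4^h/\eta)^{4^h}$ colors. By Erd\H{o}s and Rado (1952), there is a set of $h+\ell$ integers whose $\ell$-subsets all have the same color, provided $Y$ exceeds a tower of height $\ell+O(1)$ in $h$ and the number of colors. Such a $Y$ can be taken below $\exp_{mD+O(1)}(s)$.

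Let $X$ consist of the first $h$ elements of that set. Each subsequence of $X$ of length at most $\ell$ is an initial segment of an $\ell$-subset of the set. Therefore
\[
\sum_{S,S'}\big(\phi_{S,S'}(X_S)-\phi_{S,S'}(X_{S'})\big)\le\eta.
\]
By the minimax theorem, one random $X$ satisfies this inequality in expectation for all families of tests. The supremum of that expectation over tests is the sum of the total variation distances.\qed

\subsection{Proof of Lemma \ref{lem:length}}

Matrices act on complex row vectors with the $\ell^1$ norm, so each $e^{sQ}$ is a contraction. We use two facts, with a constant $\kappa$ that depends only on $m$.

First, every eigenvalue $\chi$ of $Q$ satisfies $|\chi|\le-\kappa\operatorname{Re}\chi$. This is the theorem of Dmitriev and Dynkin (1946), which gives the constant $1/\sin(\pi/m)$ for $m\ge2$.

Second, on any invariant subspace, the norm of $Q$ is at most $\kappa$ times its spectral radius there. If no such constant existed, we could normalize a sequence of counterexamples to have norm one and pass to a limit of the subspaces and operators. The limit would be a nonzero nilpotent operator $N$ with $\|e^{sN}\|\le1$ for all $s\ge0$. This is impossible, since $e^{sN}$ is a nonconstant polynomial in $s$.

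List the eigenvalues $\chi_1,\chi_2,\dots$ with multiplicity, in order of decreasing modulus. The formula of Putzer (1966) states that
\[
e^{sQ}=\sum_kf_k(s)\prod_{j<k}(Q-\chi_j),
\]
where $f_k$ is the convolution on $[0,\infty)$ of $e^{\chi_1s},\dots,e^{\chi_ks}$. The range of $\prod_{j<k}(Q-\chi_j)$ is invariant. By the Cayley--Hamilton theorem, $Q$ has spectral radius at most $|\chi_k|$ on it. Applying the second fact one factor at a time gives
\[
\Big\|Q\prod_{j<k}(Q-\chi_j)\Big\|\le(1+\kappa)^k\prod_{j\le k}|\chi_j|.
\]
So the terms of $Qe^{sQ}$ with $\chi_k=0$ vanish. For the other terms, the first fact gives $\int_0^\infty|f_k|\le\kappa^k/\prod_{j\le k}|\chi_j|$. We may take $\kappa_m=\sum_{k=1}^m\kappa^k(1+\kappa)^k$.\qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bergemann, D. and S. Morris (2016): ``Bayes Correlated Equilibrium and the Comparison of Information Structures in Games,'' \emph{Theoretical Economics}, 11, 487--522.

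Bergemann, D. and S. Morris (2019): ``Information Design: A Unified Perspective,'' \emph{Journal of Economic Literature}, 57, 44--95.

Bergemann, D., S. Morris, and R. Veiel (2024): ``A Strategic Topology on Information Structures,'' arXiv:2411.09149.

Brooks, B. and S. Du (2024): ``Dual Reductions and the First-Order Approach for Informationally Robust Mechanism Design,'' working paper.

Dmitriev, N. and E. Dynkin (1946): ``On Characteristic Roots of Stochastic Matrices,'' \emph{Izvestiya Akademii Nauk SSSR, Seriya Matematicheskaya}, 10, 167--184.

Erd\H{o}s, P. and R. Rado (1952): ``Combinatorial Theorems on Classifications of Subsets of a Given Set,'' \emph{Proceedings of the London Mathematical Society} (3), 2, 417--439.

Fan, K. (1953): ``Minimax Theorems,'' \emph{Proceedings of the National Academy of Sciences}, 39, 42--47.

Gossner, O. and R. Veiel (2026): ``Direct Representations for Interim Correlated Rationalizability,'' arXiv:2607.21851.

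Hart, S. and D. Schmeidler (1989): ``Existence of Correlated Equilibria,'' \emph{Mathematics of Operations Research}, 14, 18--25.

Jakobsen, S. K. (2015): ``A Numbers-on-Foreheads Game,'' in \emph{Mathematical Foundations of Computer Science}.

Jakobsen, S. K., T. B. S{\o}rensen, and V. Conitzer (2016): ``Timeability of Extensive-Form Games,'' in \emph{Innovations in Theoretical Computer Science}; arXiv:1502.03430.

Kajii, A. and S. Morris (1997): ``The Robustness of Equilibria to Incomplete Information,'' \emph{Econometrica}, 65, 1283--1309.

Liu, Q. (2015): ``Correlation and Common Priors in Games with Incomplete Information,'' \emph{Journal of Economic Theory}, 157, 49--75.

Mathevet, L., J. Perego, and I. Taneva (2020): ``On Information Design in Games,'' \emph{Journal of Political Economy}, 128, 1370--1404.

Morris, S., D. Oyama, and S. Takahashi (2024): ``Implementation via Information Design in Binary-Action Supermodular Games,'' \emph{Econometrica}, 92, 775--813.

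Morris, S. and T. Ui (2005): ``Generalized Potentials and Robust Sets of Equilibria,'' \emph{Journal of Economic Theory}, 124, 45--78.

Morris, S. and T. Ui (2026): ``Incomplete Information Robustness,'' arXiv:2502.19075, version of September 2026.

Myerson, R. (1997): ``Dual Reduction and Elementary Games,'' \emph{Games and Economic Behavior}, 21, 183--202.

Nau, R. and K. McCardle (1990): ``Coherent Behavior in Noncooperative Games,'' \emph{Journal of Economic Theory}, 50, 424--444.

Oyama, D. and S. Takahashi (2020): ``Generalized Belief Operator and Robustness in Binary-Action Supermodular Games,'' \emph{Econometrica}, 88, 693--726.

Pram, K. (2019): ``On the Equivalence of Robustness to Canonical and General Elaborations,'' \emph{Journal of Economic Theory}, 180, 1--10.

Putzer, E. J. (1966): ``Avoiding the Jordan Canonical Form in the Discussion of Linear Systems with Constant Coefficients,'' \emph{American Mathematical Monthly}, 73, 2--7.

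Rubinstein, A. (1989): ``The Electronic Mail Game: Strategic Behavior under `Almost Common Knowledge','' \emph{American Economic Review}, 79, 385--391.

Ui, T. (2001): ``Robust Equilibria of Potential Games,'' \emph{Econometrica}, 69, 1373--1380.

Weinstein, J. and M. Yildiz (2007): ``A Structure Theorem for Rationalizability with Application to Robust Predictions of Refinements,'' \emph{Econometrica}, 75, 365--400.

Whitmeyer, M. (2026): ``What it is to Obey,'' arXiv:2611.32741.

\endgroup
\end{document}
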